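\documentclass[12pt, letterpaper]{article}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{When locally trivial deformations in positive characteristic have a hull}
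\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyamoto showed by examples that in characteristic $p>0$ the functor of locally trivial deformations of a variety can violate Schlessinger's condition $(H_1)$. We give a necessary and sufficient condition for $(H_1)$, valid for every algebraic scheme over a perfect field, in terms of Hasse--Schmidt integrable vector fields. Over an algebraically closed field, we deduce that a projective curve of geometric genus at least $2$ satisfies $(H_1)$ exactly when all of its local derivations are integrable. We also deduce that a rational double point is the only singularity of some counterexample exactly when its Tjurina number differs from its number of exceptional curves. Finally, every proper scheme has a finite-dimensional complete family of locally trivial deformations, even when there is no hull, and we determine the least number of parameters.
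\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be an algebraic scheme over a field $k$, and let $\Def'_X$ be the functor of those infinitesimal deformations of $X$ that are trivial Zariski-locally. In characteristic $0$ this functor satisfies Schlessinger's conditions $(H_1)$ and $(H_2)$, so it has a hull when $X$ is proper \cite[Corollary 2.6]{BGL}. Flenner and Kosarew \cite[p.~630]{FK} raised the question of positive characteristic, and $(H_1)$ is stated for all characteristics in \cite[Theorem 2.4.1]{Ser}. Miyamoto \cite{Miy1} disproved that statement: for every prime $p$ he found a rational curve, and a rational surface with one point of type $A_{p-1}$, for which $(H_1)$ fails. In \cite{Miy2} he related the failure to Hasse--Schmidt derivations and described the fibers of $\Def'_X$ along a small extension modulo the action of the tangent space, which gives a necessary condition for $(H_1)$. The purpose of this article is to determine exactly which schemes satisfy $(H_1)$.

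Let $k$ be perfect of characteristic $p>0$. The tangent sheaf of $X$ has a filtration $\Theta=\Theta_1\supset\Theta_2\supset\cdots$, where $\Theta_m$ consists of the derivations that extend locally to Hasse--Schmidt derivations of length $m$. One says that $X$ \emph{has no leaps} if $\Theta_m=\Theta$ for all $m$. We use two further objects, which are defined precisely in Section 2. Let $\cX$ be a locally trivial deformation over $A$ and let $q$ be a power of $p$.
\begin{itemize}
\item If a tangent vector $A\to k[\varepsilon]$ kills every $a$ with $a^q=0$, its Kodaira--Spencer class has a canonical lift to $H^1(X,\Theta_q)$. As $\cX$ and the tangent vector vary, these \emph{refined classes} form a subspace $V_q\subset H^1(X,\Theta_q)$.
\item $I_m(\cX)\subset H^0(X,\Theta_m)$ is the space of vector fields on $X$ that extend to a global Hasse--Schmidt derivation of length $m$ of $\cX$ over $A$.
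\end{itemize}

\begin{theorem}\label{main}
Let $X$ be an algebraic scheme over a perfect field of characteristic $p$. Then $\Def'_X$ satisfies $(H_1)$ if and only if the following hold for all $q=p,p^2,\dots$.
\begin{itemize}
\item[$(K_q)$] The map $V_q\to H^1(X,\Theta)$ is injective.
\item[$(E_q)$] $H^0(X,\Theta_{q-1})=H^0(X,\Theta_q)+I_{q-1}(\cX)$ for every locally trivial deformation $\cX$.
\end{itemize}
\end{theorem}

There is no assumption on the singularities, the obstructions or the automorphisms of $X$. Since $(H_2)$ always holds, the theorem decides whether a proper scheme has a locally trivial hull. Both conditions are empty when $X$ has no leaps; in that case the argument from characteristic $0$ also applies (compare \cite[Theorem 1.4]{Miy2}). The next theorem gives converses. Its first two parts turn the two examples of \cite{Miy1} into classifications.

\begin{theorem}\label{explicit}
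Let $k$ be algebraically closed of characteristic $p$.
\begin{enumerate}
\item Let $X$ be a reduced projective curve whose components have geometric genus at least $2$. Then $\Def'_X$ satisfies $(H_1)$ if and only if $X$ has no leaps.
\item A rational double point with $n$ exceptional curves and Tjurina number $\tau$ has no leaps if and only if $\tau=n$. A normal surface having only such singularities satisfies $(H_1)$. Every other rational double point is the only singular point of a normal projective surface that violates $(H_1)$.
\item Let $Y$ be any affine algebraic scheme and $C$ a smooth projective curve of genus at least $2$. Then $\Def'_{Y\times C}$ satisfies $(H_1)$ if and only if $Y$ has no leaps.
\end{enumerate}
\end{theorem}

By (3), every singularity with a leap occurs in a counterexample, up to a smooth factor. Our last result describes what remains of the theorem of characteristic $0$ when there is no hull.

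\begin{theorem}\label{complete}
Let $X$ be proper over an algebraically closed field $k$ of characteristic $p$. There is a locally trivial formal deformation of $X$ over a complete Noetherian local $k$-algebra $\Lambda$ from which every locally trivial infinitesimal deformation is induced. The least possible embedding dimension of $\Lambda$ is
$$h^1(X,\Theta)+\sum_{q=p,p^2,\dots}\dim\ker(V_q\to V_{q/p}).$$
\end{theorem}

Theorems \ref{main} and \ref{complete} are proved in Sections 3 and 4, and the three parts of Theorem \ref{explicit} in Sections 5, 6 and 7. The idea is to construct a slice for the action of the local automorphisms on the gluing cocycles. The group that acts is not smooth, so the equations of the slice have to be nilpotent of prescribed orders. Condition $(K_q)$ provides such equations, and $(E_q)$ says that the non-smooth directions that remain can be moved into stabilizers. Sections 4--7 are independent of one another. We do not treat imperfect fields. For curves of genus $0$ or $1$ we obtain a criterion (Corollary \ref{isolated}) but no list.

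\section{Preliminaries}

The field $k$ is perfect of characteristic $p>0$, and $q$ always denotes a power of $p$, possibly $1$. An \emph{algebraic scheme} is a separated $k$-scheme of finite type. We write $\cA$ for the category of Artinian local $k$-algebras with residue field $k$, and $k[\varepsilon]$ for the dual numbers. A functor $F$ on $\cA$ satisfies $(H_1)$ if
$$F(A'\times_AA'')\to F(A')\times_{F(A)}F(A'')$$
is surjective whenever $A''\to A$ is a small extension, or equivalently whenever $A''\to A$ is surjective. A \emph{tangent vector} of $A$ is a morphism $\theta:A\to k[\varepsilon]$. It has \emph{level $q$} if $\theta(a)=0$ whenever $a^q=0$. For example, $\lambda\mapsto\varepsilon$ has level $q$ on $k[\lambda]/(\lambda^{q+1})$.

For $N\in\{p,p^2,\dots\}$, let $\cA_N\subset\cA$ consist of the rings with $a^N=0$ for all $a\in\m_A$. Put $\cA_\infty=\cA$, with the convention $a^\infty=0$. These categories are closed under quotients and fiber products. A functor $F:\cA_N\to(\mathrm{sets})$ is \emph{left exact} if $F(k)$ is a point and $F$ commutes with all fiber products. Then $t_F=F(k[\varepsilon])$ is a vector space. For a small extension $B\to A$ with a chosen generator of the kernel, the nonempty fibers of $F(B)\to F(A)$ are torsors under $t_F$, naturally in $F$ \cite[Remark 2.15]{Sch}. A morphism $\Phi$ of left exact functors induces a linear map $d\Phi$ of tangent spaces.

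\begin{lemma}\label{unip}
Let $\Phi:F\to F'$ be a morphism of left exact functors.
\begin{enumerate}
\item If $d\Phi$ is injective, so is $\Phi$.
\item If $F=F'$ and $(d\Phi-\id)^2=0$, then $\Phi$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along small extensions $B\to A$. In (1), two elements of $F(B)$ with the same image agree over $A$, so they differ by an element of $\ker d\Phi$. In (2), $\Phi^p$ has differential $\id$. Suppose that a power $\Psi$ of $\Phi^p$ is the identity on $F(A)$. For $x\in F(B)$ we have $\Psi(x)=x+v$ with $v\in t_F$, whence $\Psi^p(x)=x+pv=x$. So on each $F(B)$ some power of $\Phi$ is the identity.
\end{proof}

For a $k$-algebra $R$, let $G_R(A)$ be the group of $A$-algebra automorphisms of $R\otimes A$ that reduce to the identity of $R$. This is a left exact functor with tangent space $\Der_k(R)$. An element of $G_R(k[\lambda]/(\lambda^{m+1}))$ is a \emph{Hasse--Schmidt derivation of length $m$}, and its image in $\Der_k(R)$ is its \emph{first component}. The first components form the submodule $\Der^m(R)$ of \emph{$m$-integrable} derivations. For $m=\infty$ one uses $k[[\lambda]]$. We say that $R$ has no leaps if $\Der^m(R)=\Der_k(R)$ for all finite $m$. We quote three results.
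\begin{itemize}
\item[(F1)] For $R$ of finite type and $m<\infty$, $\Der^m(R)$ commutes with localization \cite[Corollary 2.3.5]{Nar}. So an algebraic scheme has coherent sheaves $\Theta_m$ with $\Theta_m(U)=\Der^m(\cO(U))$ for affine $U$.
\item[(F2)] For any $R$, $\Der^m(R)=\Der^{m-1}(R)$ unless $m$ is a power of $p$ \cite[Theorem 4.1]{TH}. In particular $\Theta_{q-1}=\Theta_{q/p}$ for $q>1$.
\item[(F3)] If $k$ is algebraically closed and $R$ is of finite type, then $\Der^m(R)=\Der^\infty(R)$ for $m\gg0$ \cite[Theorem 1.1]{Miy3}. We then write $\Theta_\infty$ for $\Theta_m$, $m\gg 0$.
\end{itemize}
The proof of Theorem \ref{main} does not use (F3).

Write $R=P/I$ with $P$ a polynomial ring, and let $T^1_R$ be the cokernel of $\Der_k(P,R)\to\Hom_R(I/I^2,R)$. Let $B\to A$ be a small extension with kernel $J$. Any $g\in G_R(A)$ is induced by the reduction of some $\tilde g\in G_P(B)$, and $\tilde g$ gives a map $I/I^2\to R\otimes J$. Its class is the usual obstruction $\ob(g)\in T^1_R\otimes J$. It vanishes if and only if $g$ lifts to $G_R(B)$, it is additive in $g$, and it is natural in the extension.

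We now introduce coordinates on $G_R$. Fix $N$, allowing $N=\infty$ only when (F3) applies. Put $L=\Der_k(R)$ and $L_q=\Der^q(R)$. The \emph{height} of $D\in L$ is the least $q<N$ with $D\notin L_q$, or $N$ if there is none. Choose an ordered $k$-basis $(D_i)$ of $L$ that is \emph{adapted}, meaning that each $L_q$ with $q<N$ is spanned by a part of it. Let $n_i$ be the height of $D_i$. By (F2) and (F3), $D_i$ is the first component of a Hasse--Schmidt derivation $\gamma_i$ of length $n_i-1$. For $a\in\m_A$ with $a^{n_i}=0$, substituting $\lambda=a$ gives $\gamma_i(a)\in G_R(A)$.

If $W\subset L$ is spanned by a part of the basis, put $W_q=W\cap L_q$ and, for $A\in\cA_N$,
$$W\langle A\rangle=\Bigl\{\sum D_i\otimes a_i\in W\otimes\m_A \Bigm| a_i^{n_i}=0\text{ for all }i\Bigr\}.$$
This is a left exact functor with tangent space $W$. It can be described without a basis. Let $\m_A^*(q)$ be the space of linear forms on $\m_A$ that vanish on $\{a\mid a^q=0\}$. Then
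\begin{equation}\label{basisfree}
W\langle A\rangle=\{w\in\Hom_k(\m_A^*,W)\mid w(\m_A^*(q))\subset W_q\text{ for all }q<N\}.
\end{equation}

The next proposition is a form of the Dieudonn\'e--Cartier structure theorem for formal groups \cite[5.2]{Gab}. A related decomposition is \cite[Theorem 1.3]{Miy2}, and the linear independence in the proof corresponds to \cite[Theorem 2.25]{Miy2}.

\begin{proposition}\label{coord}
For every $A\in\cA_N$, the map
$$\exp:L\langle A\rangle\to G_R(A),\qquad \sum D_i\otimes a_i\mapsto\prod\gamma_i(a_i)$$
is bijective.
\end{proposition}

\begin{proof}
The differential of $\exp$ is the identity, so $\exp$ is injective. For $n_i<N$, let $o_i\otimes\lambda^{n_i}$ be the obstruction to extending $\gamma_i$ to length $n_i$. If $B\to A$ is a small extension, $a^{n_i}=0$ in $A$ and $b\in B$ lifts $a$, then naturality gives $\ob(\gamma_i(a))=o_i\otimes b^{n_i}$.

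The $o_i$ are linearly independent. Indeed, suppose that $\sum c_io_i=0$ is a nontrivial relation in which all $c_i\ne0$, and let $q$ be the largest $n_i$ that occurs. Write $c_i=d_i^{n_i}$ with $d_i\in k$. Then $\prod\gamma_i(d_i\lambda^{q/n_i})$ has length $q-1$ and obstruction $\sum c_io_i\otimes\lambda^q=0$. So its first component $\sum_{n_i=q}d_iD_i$ lies in $L_q$. This is impossible for an adapted basis.

Let $B\to A$ be a small extension in $\cA_N$ and $g\in G_R(B)$. By induction $g_A=\exp(\sum D_i\otimes a_i)$. Lift each $a_i$ to $b_i$, almost all zero. Since $g_A$ lifts, $\sum_{n_i<N}o_i\otimes b_i^{n_i}=0$. Hence $b_i^{n_i}=0$ for all $i$, and $x=\sum D_i\otimes b_i$ lies in $L\langle B\rangle$. Now $g=\exp(x)+v=\exp(x+v)$ for some $v\in L$.
\end{proof}

\begin{corollary}\label{conseq}\
\begin{enumerate}
\item If $\theta:A\to k[\varepsilon]$ has level $q$, then $\theta(G_R(A))\subset\Der^q(R)$.
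\item If $R$ has no leaps, then $G_R$ takes surjections to surjections.
\item \emph{(cf.\ \cite[Theorem 1.2]{Miy2})} A locally trivial deformation of an affine algebraic scheme is trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $N$ finite and large. In (1), $\theta(\exp(\sum D_i\otimes a_i))=\sum D_i\otimes\theta(a_i)$, and $\theta(a_i)=0$ if $n_i\le q$. In (2), $L\langle A\rangle=L\otimes\m_A$.

For (3), let $\mathcal G(A)$ be the sheaf $U\mapsto G_{\cO(U)}(A)$. Choose a composition series of ideals $\m_A=J_0\supset J_1\supset\cdots$, and let $\mathcal K_j=\ker(\mathcal G(A)\to\mathcal G(A/J_j))$. On an affine open set, $\mathcal K_j$ is given by $a_i\in J_j$ for all $i$. Hence $\mathcal K_j/\mathcal K_{j+1}\simeq\Theta_{q-1}$, where $q$ is minimal such that $a^q=0$ for some $a\in J_j\setminus J_{j+1}$. These sheaves are coherent, so $H^1$ of $\mathcal G(A)$ is trivial on an affine scheme.
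\end{proof}

Let $X$ be an algebraic scheme with a finite affine open cover $(U_i)$. We apply the above to $R=\prod\cO(U_i)$ and write $G=G_R$. Thus $L$ and $L_q$ are the \v Cech $0$-cochains of $\Theta$ and $\Theta_q$. Let $Z(A)$ be the set of cocycles $(z_{ij})$ with $z_{ij}\in G_{\cO(U_i\cap U_j)}(A)$. The functor $Z$ is left exact, and $t_Z$ is the space of $1$-cocycles of $\Theta$. The group $G$ acts by $g\cdot z=(g_iz_{ij}g_j^{-1})$. By Corollary \ref{conseq}(3),
$$\Def'_X(A)=Z(A)/G(A),$$
and the stabilizer of $z$ is the automorphism group of the corresponding deformation $\cX_z$. Condition $(H_2)$ is immediate from this description. With $\delta:L\to t_Z$ the coboundary, every tangent vector $\theta$ satisfies
\begin{equation}\label{action}
\theta(g\cdot z)=\delta\,\theta(g)+\theta(z).
\end{equation}
We put $H=\ker\delta=H^0(X,\Theta)$ and $H_q=H\cap L_q=H^0(X,\Theta_q)$.

\begin{definition}
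Let $\cX=\cX_z$ with $z\in Z(A)$.
\begin{enumerate}
\item If $\theta$ has level $q$, the \emph{refined Kodaira--Spencer class} $\kappa_q(\cX,\theta)$ is the class of $\theta(z)$ in $H^1(X,\Theta_q)$. We let $V_q$ be the set of these classes, for all $A$, $\cX$ and $\theta$.
\item $I_m(\cX)\subset H$ is the set of images under $\m_A\mapsto0$, $\lambda\mapsto\varepsilon$ of those $\sigma\in G(A[\lambda]/(\lambda^{m+1}))$ that fix $z$ and are trivial modulo $\lambda$.
\end{enumerate}
\end{definition}

By Corollary \ref{conseq}(1) and \eqref{action}, $\theta(z)$ has values in $\Theta_q$, and its class depends only on $(\cX,\theta)$. Taking fiber products of base rings over $k$ shows that $V_q$ is a subspace. We have $V_1=H^1(X,\Theta)$, and there are natural maps $V_q\to V_{q/p}$. Composition and the substitutions $\lambda\mapsto c\lambda$ show that $I_m(\cX)$ is a subspace of $H^0(X,\Theta_m)$.

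\section{The criterion}

We keep the notation of Section 2. Our aim is to prove Theorem \ref{main} and to simplify it for isolated singularities.

Fix $N$. The pairs $(A,z)$ with $A\in\cA_N$ and $z\in Z(A)$ form a category, whose morphisms are the ring maps that carry one cocycle to the other. It has finite limits because $Z$ is left exact. So we may form the filtered colimits
$$M=\varinjlim_{(A,z)}\m_A^*\ \supset\ M_q=\varinjlim_{(A,z)}\m_A^*(q).$$
We map $v\in t_Z$ to the class of the form $\varepsilon\mapsto1$ in the term $(k[\varepsilon],v)$.

\begin{lemma}\label{M}
This map embeds $t_Z$ linearly in $M$. The space $t_Z\cap M_q$ consists of the cocycles $\theta(z)$ with $A\in\cA_N$, $z\in Z(A)$ and $\theta$ of level $q$. Moreover $\delta(L_q)\subset M_q$ for $q<N$.
\end{lemma}

\begin{proof}
Linearity is seen in the term $(k[\varepsilon]\times_kk[\varepsilon],(v,v'))$. As the colimit is filtered, the image of $v$ lies in $M_q$ if and only if there is a morphism $\theta:(A,z)\to(k[\varepsilon],v)$ of level $q$. Likewise, if the image is zero, there is such a morphism with $\theta(\m_A)=0$, and then $v=0$. Finally, $c\in L_q$ is the first component of some $\gamma\in G(k[\lambda]/(\lambda^{q+1}))$. If $1$ is the trivial cocycle, then $\lambda\mapsto\varepsilon$ takes $\gamma\cdot1$ to $\delta c$.
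\end{proof}

\begin{lemma}\label{slice}
Let $W\subset L$ be spanned by a part of an adapted basis. Assume that $\delta$ is injective on $W$ and that $W\cap\delta^{-1}(M_q)=W_q$ for $q<N$. Then there is a left exact subfunctor $T\subset Z$ on $\cA_N$ with the following properties.
\begin{enumerate}
\item $t_Z=t_T\oplus\delta(W)$.
\item For each $z\in Z(A)$ there is a unique $w\in W\langle A\rangle$ with $\exp(w)\cdot z\in T(A)$.
\end{enumerate}
In particular, $\pi(z)=\exp(w)\cdot z$ defines a morphism $\pi:Z\to T$ that preserves $G$-orbits.
\end{lemma}

\begin{proof}
We first find a linear map $r:M\to W$ with $r\delta=\id_W$ and $r(M_q)\subset W_q$ for $q<N$. The filtration of $W$ has a last term $W_{q_0}$, and it suffices to treat $q\le q_0$. Start with $\delta^{-1}$ on $\delta(W)$. Extend it to $M_{q_0}+\delta(W)$ by killing a complement of $\delta(W_{q_0})$ in $M_{q_0}$. Then extend from $M_q+\delta(W)$ to $M_{q/p}+\delta(W)$ by killing a complement of $M_q+\delta(W_{q/p})$ in $M_{q/p}$. These steps are well defined because $\delta(W)\cap M_q=\delta(W_q)$, and they end at $M_1=M$.

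For $z\in Z(A)$, let $\rho(z)$ be the composite $\m_A^*\to M\xrightarrow{r}W$. By \eqref{basisfree}, this defines a morphism $\rho:Z\to W\langle-\rangle$, whose differential is $r|_{t_Z}$. Put $T=\rho^{-1}(0)$. This functor is left exact and satisfies (1). The endomorphism
$$(w,z)\mapsto(\rho(\exp(w)\cdot z),z)$$
of $W\langle-\rangle\times Z$ has differential $(w,v)\mapsto(w+r(v),v)$. It is bijective by Lemma \ref{unip}(2), which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: $(H_1)$ implies $(K_q)$.} Let $\theta:A\to k[\varepsilon]$ be a surjective tangent vector of level $q$ along which $\cX$ becomes trivial. Apply $(H_1)$ to $k\to k[\varepsilon]\leftarrow A$. It shows that $\cX$ has a cocycle $z$ defined over the subring $\theta^{-1}(k)$. Then $\theta(z)=0$, so $\kappa_q(\cX,\theta)=0$.

\emph{Step 2: $(H_1)$ implies $(E_q)$.} Let $z\in Z(A)$ and $D\in H^0(X,\Theta_{q-1})$. Choose $\gamma\in G(k[\lambda]/(\lambda^q))$ with first component $D$. Put
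$$B=A[\lambda]/(\lambda^q),\qquad A''=A[\lambda]/(\lambda^{q+1}),\qquad A'=\theta^{-1}(k)\subset B,$$
where $\theta:B\to k[\varepsilon]$ kills $\m_A$ and sends $\lambda$ to $\varepsilon$. By \eqref{action}, $\theta(\gamma\cdot z)=\delta D=0$, so $\gamma\cdot z\in Z(A')$. The classes of $\gamma\cdot z\in Z(A')$ and $z\in Z(A'')$ agree over $B$. By $(H_1)$, they come from a cocycle over $A'\times_BA''$. So there are $g'\in G(A')$ and $g''\in G(A'')$ with $g'\gamma\cdot z=g''\cdot z$ in $Z(B)$. Thus
$$\sigma=(g''_B)^{-1}g'\gamma\in G(B)$$
fixes $z$. Multiplying $\sigma$ by the inverse of its reduction modulo $\lambda$ does not change $\theta(\sigma)$. Hence $\theta(\sigma)\in I_{q-1}(\cX_z)$.

We have $\theta(g')=0$. The composite $A''\to k[\varepsilon]$ has level $q$, because $(a_0+a_1\lambda+\cdots)^q=a_0^q+a_1^q\lambda^q$. So $\theta(g''_B)\in L_q$ by Corollary \ref{conseq}(1). Therefore $D-\theta(\sigma)=\theta(g''_B)$ lies in $H\cap L_q=H_q$.

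\emph{Step 3: the slice.} Now assume $(K_q)$ and $(E_q)$ for all $q>1$. Any diagram to be tested lies in $\cA_N$ for some finite $N$, which we fix. Choose an adapted basis of $L$ that contains a basis of $H$, and let $W$ be the span of the other vectors. Then $L_q=W_q\oplus H_q$ for $q<N$, and $\delta$ is injective on $W$.

Suppose that $w\in W$ and $\delta w\in M_q$. By Lemma \ref{M}, $\delta w$ represents an element of $V_q$, whose image in $H^1(X,\Theta)$ is zero. By $(K_q)$, $\delta w\in\delta(L_q)$. So $w\in W_q\oplus H$, that is, $w\in W_q$. Hence Lemma \ref{slice} applies and gives $T$ and $\pi$.

\emph{Step 4: the orbits in the slice.} We claim that if $t,t'\in T(A)$ lie in the same $G(A)$-orbit, then
\begin{equation}\label{orbit}
t'=\pi(\exp(u)\cdot t)\quad\text{for some }u\in H_{N/p}\otimes\m_A.
\end{equation}
For each $q$ with $1<q<N$, condition $(E_q)$ provides vectors in $I_{q-1}(\cX_t)$ that map to a basis of $H_{q/p}/H_q$. Let $(E_j)$ be the ordered family of all these vectors, and $q_j$ their heights. Choose $\sigma_j\in G(A[\lambda]/(\lambda^{q_j}))$ that fixes $t$, is trivial modulo $\lambda$, and induces $E_j$. The $E_j$ and the bases of $W$ and $H_{N/p}$ together form an adapted basis of $L$. By \eqref{basisfree}, for $B\in\cA_N$ each element of $L\langle B\rangle$ is uniquely of the form
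$$x=w+u+\sum E_j\otimes b_j,\qquad w\in W\langle B\rangle,\quad u\in H_{N/p}\otimes\m_B,\quad b_j^{q_j}=0.$$
For $f:A\to B$, let $\sigma_j(f,b_j)\in G(B)$ be the image of $\sigma_j$ under $f$ and $\lambda\mapsto b_j$. Then
$$(x,f)\mapsto\Bigl(\exp^{-1}\bigl(\exp(w)\exp(u)\textstyle\prod\sigma_j(f,b_j)\bigr),\,f\Bigr)$$
is an endomorphism of $L\langle-\rangle\times\Hom(A,-)$ with differential $\id$. By Lemma \ref{unip}(2) it is bijective. Taking $f=\id_A$, we see that every $g\in G(A)$ can be written as $\exp(w)\exp(u)\sigma$ with $\sigma\cdot t=t$. If $t'=g\cdot t$, then $t'=\exp(w)\cdot(\exp(u)\cdot t)$ lies in $T(A)$. Now \eqref{orbit} follows from Lemma \ref{slice}(2).

\emph{Step 5: gluing.} Let $A'\to A\leftarrow A''$ be a diagram in $\cA_N$ with $A''\to A$ surjective. Take deformations over $A'$ and $A''$ that are isomorphic over $A$, and represent them by $t'\in T(A')$ and $t''\in T(A'')$. By \eqref{orbit}, $t'_A=\pi(\exp(u)\cdot t''_A)$. Lift $u$ to $u''\in H_{N/p}\otimes\m_{A''}$. This element lies in $L\langle A''\rangle$, since the basis vectors of $H_{N/p}$ have height $N$. The cocycle $\pi(\exp(u'')\cdot t'')$ is in the orbit of $t''$ and restricts to $t'_A$. Together with $t'$ it defines a cocycle over $A'\times_AA''$, as required.
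\end{proof}

\begin{corollary}\label{isolated}
Suppose that $X$ is smooth outside a finite set $\Sigma$ of closed points, and that
\begin{itemize}
\item[$(*)$] the map $\Def_X(k[\varepsilon])\to\bigoplus_{x\in\Sigma}T^1_{\cO_{X,x}}$ is surjective.
\end{itemize}
Then $\Def'_X$ satisfies $(H_1)$ if and only if
$$I_{q-1}(\cX)\to\bigoplus_{x\in\Sigma}(\Theta_{q-1}/\Theta_q)_x$$
is surjective for all $q>1$ and all locally trivial $\cX$. In particular, if $H^0(X,\Theta)=0$, then $(H_1)$ holds if and only if $X$ has no leaps.
\end{corollary}

Here $\Def_X$ is the functor of all deformations. Condition $(*)$ holds if $H^2(X,\Theta)=0$, because this group contains the obstruction to gluing local first-order deformations.

\begin{proof}
The sheaf $\Theta_{q-1}/\Theta_q$ is supported on $\Sigma$. If the displayed maps are surjective, then $(E_q)$ holds, and all maps $H^1(X,\Theta_q)\to H^1(X,\Theta_{q-1})$ are injective. So $(K_q)$ holds too.

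Conversely, assume $(H_1)$. By $(E_q)$, it suffices to show that $H^0(X,\Theta_{q-1})$ maps onto $H^0(X,\Theta_{q-1}/\Theta_q)$. Choose the cover so that each point of $\Sigma$ lies in only one $U_i$. Represent a section of $\Theta_{q-1}/\Theta_q$ by $c\in L_{q/p}$, and choose $\gamma=(\gamma_i)\in G(k[\lambda]/(\lambda^q))$ with first component $c$. Put $B=k[\lambda]/(\lambda^{q+1})$, write $\cO(U_i)=P/I$, and lift $\gamma_i$ to $\tilde\gamma_i\in G_P(B)$.

The ideal $\tilde\gamma_i^{-1}(I\otimes B)$ agrees with $I\otimes B$ modulo $\lambda^q$. So the deformation that it defines is the base change along $\varepsilon\mapsto\lambda^q$ of a first-order deformation $\cY_i$ of $U_i$. This base change has a trivialization, given by $\tilde\gamma_i$, that reduces to $\gamma_i$ modulo $\lambda^q$. By $(*)$, some first-order deformation of $X$ induces all the $\cY_i$. Its base change to $B$ is locally trivial and has a cocycle congruent to $\gamma\cdot1$ modulo $\lambda^q$. Hence $\delta c$ represents an element of $V_q$. By $(K_q)$ we get $c\in H_{q/p}+L_q$, as wanted.
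\end{proof}

\section{Complete families}

Here $k$ is algebraically closed and $X$ is proper, and we take $N=\infty$. Choose $q_0$ with $\Theta_{q_0}=\Theta_\infty$. For $q>1$, put $d_q=\dim\ker(V_q\to V_{q/p})$. These numbers are finite, and they vanish for $q>q_0$. By Lemma \ref{M}, $V_q=(t_Z\cap M_q)/\delta(L_q)$.

\begin{proof}[Proof of Theorem \ref{complete}]
\emph{Existence.} For $1<q\le q_0$, put $S_q=L_{q/p}\cap\delta^{-1}(M_q)$. This space contains $L_q+H_{q/p}$, and $\delta$ induces an isomorphism
$$S_q/(L_q+H_{q/p})\simeq\ker(V_q\to V_{q/p}).$$
Choose a complement $W^{(q)}$ of $S_q$ in $L_{q/p}$ and a complement $W^{(\infty)}$ of $H_{q_0}$ in $L_{q_0}$. Let $W$ be their direct sum. It is spanned by a part of an adapted basis, and
$$\dim L/W=\dim H_{q_0}+\sum_{1<q\le q_0}(\dim H_{q/p}/H_q+d_q)=\dim H+\sum d_q.$$
If the first nonzero component of $w\in W$ lies in $W^{(q)}$ with $q$ finite, then $\delta w\in M_{q/p}\setminus M_q$. If $0\neq w\in W^{(\infty)}$, then $\delta w\ne0$ and $w$ lies in every $W_q$. So Lemma \ref{slice} applies. It gives a left exact functor $T$ that maps onto $\Def'_X$, with
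$$\dim t_T=h^1(X,\Theta)+\dim\delta(L)/\delta(W)=h^1(X,\Theta)+\sum d_q.$$
By \cite[Theorem 2.11]{Sch}, $T$ is pro-represented by a complete Noetherian local ring $\Lambda$ of this embedding dimension. The universal cocycle defines the required family.

\emph{Minimality.} Let $\Lambda$ be the base of any family as in the theorem. The spaces $V_q$, $q\le q_0$, are spanned by finitely many refined classes. The deformations involved are all induced from one quotient $B=\Lambda/\m_\Lambda^n$. Let $t_q$ be the space of tangent vectors of $B$ of level $q$. Composing a tangent vector of level $q$ with a ring map gives another one, so $\kappa_q:t_q\to V_q$ is surjective for $q\le q_0$.

Let $t_q^0$ be its kernel. Then $\kappa_q$ maps $t_q\cap t^0_{q/p}$ onto $\ker(V_q\to V_{q/p})$, with kernel $t_q^0$. Hence $\dim t^0_{q/p}\ge\dim t^0_q+d_q$, and
$$\dim t_1=h^1(X,\Theta)+\dim t_1^0\ge h^1(X,\Theta)+\sum d_q.\qedhere$$
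\end{proof}

\begin{remark}
Thus the conditions $(K_q)$ together say that there is a complete family with $h^1(X,\Theta)$ parameters. Also, $(K_q)$ and $(E_q)$ are stable under base change of $\cX$. So for proper $X$ it suffices to test Theorem \ref{main} on the truncations of one complete family, and for $q\le q_0$.
\end{remark}

\section{Application I: Singular curves}

From now on $k$ is algebraically closed. Let $X$ be a reduced projective curve with normalization $\nu:\tilde X\to X$, and suppose that every component of $\tilde X$ has genus at least $2$. We want to prove Theorem \ref{explicit}(1). The difficulty is that vector fields on $X$ may have poles on $\tilde X$, so $H^0(X,\Theta)$ need not vanish.

Let $x$ be a singular point. Choose an affine neighborhood $U$ of $x$ with no other singular point, so small that $\nu^{-1}(U)=\Spec S$ has an \'etale coordinate $t$. For $h\in S\otimes\m_A$ there is a unique $\varphi\in G_S(A)$ with $\varphi(t)=t+h$. A quadratic differential $w\,dt^2$ is sent by $\varphi$ to $\varphi(w)(1+h')^2dt^2$, where the prime denotes $d/dt$. Let $\Omega\subset S\,dt^2$ be the $k$-span of the coefficients of $\varphi(\omega)$ with respect to a basis of $A$, for all $A$, all $\varphi\in G_S(A)$ and all $\omega\in H^0(\tilde X,K_{\tilde X}^{\otimes2})$.

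\begin{lemma}\label{span}
We have $\Omega=S\,dt^2$.
\end{lemma}

\begin{proof}
Identify $w\,dt^2$ with $w$. Composing automorphisms over $A\otimes A'$ shows that $\Omega$ is stable under taking coefficients of any $\varphi$. The choice $\varphi(t)=t+\varepsilon h$ shows that it is stable under $\ell_h(w)=hw'+2h'w$ for $h\in S$. For $w_1,w_2\in\Omega$ we have
$$\ell_{hw_2}(w_1)-\ell_{hw_1}(w_2)=h(w_1w_2'-w_2w_1').$$
So the ideal $J=\{f\in S\mid Sf\subset\Omega\}$ contains $w_1w_2'-w_2w_1'$.

The canonical map of a curve of genus at least $2$ is separable. Hence each component has regular $1$-forms $\alpha,\beta$ with $d(\alpha/\beta)\ne0$. Taking $w_1=\beta^2$ and $w_2=\alpha\beta$, we see that $J$ is nonzero on every component of $\Spec S$.

The translation $\varphi(t)=t+\lambda$ fixes $dt$, and $h\varphi(f)=\varphi(\varphi^{-1}(h)f)$. So $J$ is stable under the Hasse derivatives with respect to $t$. If $f$ vanishes to order $n$ at a point, its $n$-th Hasse derivative does not vanish there. Therefore $J=S$.
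\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(1)]
If $X$ has no leaps, Theorem \ref{main} gives $(H_1)$. Conversely, assume $(H_1)$. Corollary \ref{isolated} applies, since $H^2(X,\Theta)=0$. We will show that every $v\in\Theta(U)$ is regular on $\Spec S$. As $x$ is arbitrary, this gives $H^0(X,\Theta)\subset H^0(\tilde X,\Theta_{\tilde X})=0$, and the last assertion of that corollary finishes the proof.

Let $\varphi\in G_S(A)$. Glue the trivial deformations of $U$ and $X\setminus\{x\}$ along $U\setminus\{x\}$ by $\varphi$, and call the result $\cX$. The relative vector fields on $\cX$ are the pairs
$$(\xi,\eta)\in(\Theta(U)\otimes A)\times(\Theta(X\setminus\{x\})\otimes A)\quad\text{with}\quad\eta=\varphi\xi\varphi^{-1}\text{ on }U\setminus\{x\}.$$
They map $A$-linearly to $\bigoplus_{x'\in\Sigma}(\Theta/\Theta_\infty)_{x'}\otimes A$. Modulo $\m_A$, the image surjects onto each graded piece of the filtration by the $\Theta_q$, by Corollary \ref{isolated}. So the map is surjective by Nakayama's lemma.

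Choose $(\xi,\eta)$ that maps to the class of $v$ at $x$ and to $0$ at the other singular points. Sections of $\Theta_\infty$ are regular on $\tilde X$, because Hasse--Schmidt derivations of infinite length extend to the normalization \cite{Sei}. Hence $\eta$ is regular on $\tilde X\setminus\nu^{-1}(x)$, and $\eta-\varphi v\varphi^{-1}$ is regular along $\nu^{-1}(x)$. Let $\omega\in H^0(\tilde X,K^{\otimes2}_{\tilde X})$. The residue theorem, and the invariance of residues under the change of parameter $\varphi$, give
$$0=\sum_{y\in\nu^{-1}(x)}\Res_y\langle\eta,\omega\rangle=\sum_{y\in\nu^{-1}(x)}\Res_y\langle v,\varphi^{-1}(\omega)\rangle.$$
Thus $\sum_y\Res_y\langle v,\omega\rangle=0$ for every $\omega\in\Omega$. By Lemma \ref{span}, $v$ has no pole.
\end{proof}

\begin{remark}
For $p=2$ or $3$, translating $y$ or $x$ by $\lambda$ changes $y^2-x^3$ by $\pm\lambda^p$. This gives a Hasse--Schmidt derivation of the cusp with nonzero obstruction, so the cusp has a leap by Corollary \ref{conseq}(2). Hence a plane quartic whose only singularity is this cusp has no locally trivial hull. The hypothesis on the genus cannot be omitted. Every locally trivial deformation of the cuspidal cubic is obtained by pinching a deformation of the rigid pair $(\mathbb P^1,0)$. It is therefore trivial, and $(H_1)$ holds.
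\end{remark}

\section{Application II: Normal projective surfaces}

We now prove Theorem \ref{explicit}(2). We first show that any isolated hypersurface singularity with a leap gives a projective counterexample, and then decide which rational double points have leaps.

\begin{lemma}\label{completion}
The local ring $R$ of an algebraic scheme at a closed point has no leaps if and only if its completion $\hat R$ has none.
\end{lemma}

\begin{proof}
Hasse--Schmidt derivations of $R$ extend to $\hat R$, and $\Der_k(\hat R)=\hat R\otimes_R\Der_k(R)$. This proves one direction. If $\hat R$ has no leaps, Corollary \ref{conseq}(2) shows that the obstruction to extending any Hasse--Schmidt derivation of $R$ vanishes in $T^1_R\otimes_R\hat R$. By faithful flatness it is zero.
\end{proof}

\begin{proposition}\label{global}
An isolated hypersurface singularity of dimension $s\ge2$ with a leap is, up to formal isomorphism, the only singular point of a normal projective variety $X$ for which $\Def'_X$ violates $(H_1)$.
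\end{proposition}

\begin{proof}
An isolated hypersurface singularity $f=0$ is determined up to isomorphism by the $m$-jet $f_{\le m}$ of $f$, for some $m$ \cite{BGM}. For $e\gg m$, consider the hypersurfaces of degree $e$ in $\mathbb P^{s+1}$ whose affine equation is a scalar multiple of $f_{\le m}$ plus terms of degree greater than $m$. This linear system embeds the complement of the origin. By Bertini's theorem, a general member $Y$ is smooth away from the origin, where it has the given singularity. So $Y$ is a normal variety. Polynomials of degree at most $e$ span the Tjurina algebra, so $Y$ satisfies $(*)$.

Choose finitely many smooth points of $Y$ such that no nonzero global vector field vanishes at all of them, and let $X$ be the blow-up at these points. A vector field on $X$ descends to a vector field on $Y$ vanishing at the centers, so $H^0(X,\Theta)=0$. The centers extend to sections of any first-order deformation of $Y$, and blowing up these sections shows that $X$ satisfies $(*)$. Now apply Lemma \ref{completion} and Corollary \ref{isolated}.
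\end{proof}

Put $P=k[[x,y,z]]$, and write also $(x_1,x_2,x_3)=(x,y,z)$. By Artin's classification \cite{Art}, every rational double point is $P/(f)$ with $f=f_0+f_1$. Here $f_0$ is weighted homogeneous of degree $d$ and has an isolated singularity, and all terms of $f_1$ have larger weight. Let $F^j\subset P$ be the ideal of series of weighted order at least $j$. Let $\Der^+\subset\Der_k(P)$ consist of the $D$ with $D(x_i)\in F^{w_i}$ for all $i$, where $w_i$ is the weight of $x_i$. The last two columns below are counts of monomials, with $c_n=\lceil(n+1)/2\rceil$.
$$\small\begin{array}{c|c|c|c|c}
&f_0&(w_1,w_2,w_3;d)&\dim P/F^d&\dim\Der_k(P)/\Der^+\\ \hline
A_n&xy+z^{n+1}&(n+1,n+1,2;2n+2)&n+1+2c_n&1+2c_n\\
D_n&z^2+x^2y+y^{n-1}&(n-2,2,n-1;2n-2)&2n+1&n+1\\
E_6&z^2+x^3+y^4&(4,3,6;12)&12&6\\
E_7&z^2+x^3+xy^3&(6,4,9;18)&14&7\\
E_8&z^2+x^3+y^5&(10,6,15;30)&15&7
\end{array}$$
For $p=2$, the last term of $f_0$ is replaced by $xy^m$ for $D_{2m}$, by $y^mz$ for $D_{2m+1}$, and by $y^2z$ for $E_6$. In every row, the two dimensions differ by the number $n$ of exceptional curves. The Tjurina number is $\tau=\dim P/(f,f_x,f_y,f_z)$.

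\begin{lemma}\label{good}
If $\tau=n$, then $P/(f)$ has no leaps.
\end{lemma}

\begin{proof}
Define $\ell:\Der_k(P)\oplus P\to P$ by $\ell(D,u)=Df+uf$. It induces a map $\Der_k(P)/\Der^+\to P/F^d$. The cokernel of this map is a quotient of the Tjurina algebra, and it has dimension at least $n$ by the table. Since $\tau=n$, the map is injective and $F^d$ is contained in the image of $\ell$. Hence
$$\ell^{-1}(F^d)=\Der^+\oplus P,\qquad\ell(\Der^+\oplus P)=F^d.$$
In particular, every derivation of $P/(f)$ is induced by some $D\in\Der^+$.

Start with the substitution $x_i\mapsto x_i+\lambda D(x_i)$. Suppose inductively that
$$\gamma(x_i)=x_i+\sum_{0<j<m}a_{ij}\lambda^j,\qquad a_{ij}\in F^{w_i},$$
satisfies $\gamma(f)\equiv uf$ modulo $\lambda^m$ for some $u\in P[\lambda]$. The coefficient of $\lambda^m$ in $\gamma(f)-uf$ lies in $F^d=\ell(\Der^+\oplus P)$. So it can be cancelled by choosing $a_{im}\in F^{w_i}$ and changing $u$ by a multiple of $\lambda^m$. Thus $D$ is integrable to every order.
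\end{proof}

\begin{lemma}\label{bad}
If some $D\in\Der_k(P)\setminus\Der^+$ satisfies $Df\in(f)$, then $P/(f)$ has a leap.
\end{lemma}

\begin{proof}
Suppose not. By Corollary \ref{conseq}(2), $D$ extends to a Hasse--Schmidt derivation of $P/(f)$ of infinite length. Lift it to a substitution $\gamma(x_i)=x_i+\sum_{j>0}a_{ij}\lambda^j$ with $a_{i1}=D(x_i)$. Then $\gamma(f)=uf$ with $u\in1+\lambda P[[\lambda]]$. Give $\lambda$ the weight
$$\max_{i,j}\,(w_i-\ord a_{ij})/j,$$
where $\ord$ is the weighted order. The maximum exists and is positive, since $D\notin\Der^+$. The initial forms $\xi_i$ of the $\gamma(x_i)$ are polynomials of weight $w_i$, and $\xi_i\ne x_i$ for some $i$. The part of weight $d$ of the equation $\gamma(f)=uf$ reads $f_0(\xi)=f_0$.

Specialize $\lambda$ to a general scalar. We obtain a nontrivial automorphism of $\mathbb A^3$ that preserves $f_0$ and adds to each $x_i$ only terms of weight less than $w_i$. It fixes the origin, which is the only singular point of $f_0=0$. We show that no such automorphism exists.

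For $A_n$ it has the form $(x+a(z),y+b(z),z)$, and clearly $a=b=0$. For $D_n$ and $E_n$ it has the form $(x+a(y),y,z+cx+b(y))$ with $a(0)=b(0)=0$. The quadratic part $z^2$ of $f_0$ forces $c=0$ and $b\in(y^2)$. For $E_n$ we have $a=\alpha y$, and the cubic terms give $(x+\alpha y)^3=x^3$. So $a=0$, and then $b=0$. For $D_n$ with $p\ne2$, the terms $2bz$ and $2axy$ must vanish.

It remains to treat $D_n$ with $p=2$. For $D_{2m}$ we get $b^2+ya^2=y^ma$ with $\deg a\le m-2$. For $D_{2m+1}$ we get $b^2+ya^2=y^mb$ with $\deg b\le m-1$. The $y$-adic orders of $b^2$ and $ya^2$ have different parity, so the order of the left side is the smaller of the two. If the right side were nonzero, the bounds on the degrees would make its order larger than this. So both sides vanish, and $a=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(2)]
In Artin's list \cite{Art}, the following have $\tau=n$. First there are the forms $f=f_0$ of type $A_n$ with $p\nmid n+1$, of type $D_n$ with $p\ge3$, of type $E_6$ or $E_7$ with $p\ge5$, and of type $E_8$ with $p\ge7$. Then there are $E_6^1$ and $E_8^4$ for $p=2$ (with $f_1=xyz$), $E_7^1$ and $E_8^2$ for $p=3$ (with $f_1=x^2y^2$), and $E_8^1$ for $p=5$ (with $f_1=xy^4$). These have no leaps, by Lemma \ref{good}.

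The remaining rational double points are listed below, with $m\ge2$ and $1\le r\le m-1$.
$$\small\begin{array}{c|c|c|l}
p&\text{type}&f_1&D\\ \hline
p\mid n+1&A_n&0&\partial_z\\ \hline
5&E_8^0&0&\partial_y\\ \hline
3&E_6^0,\ E_8^0&0&\partial_x\\
&E_7^0&0&\partial_y\\
&E_6^1&x^2y^2&(y-xy)\partial_x+(x-y^2)\partial_y+yz\partial_z\\
&E_8^1&x^2y^3&y\partial_x-x\partial_y\\ \hline
2&D_{2m}^0,\ E_7^0,\ E_8^0&0&\partial_z\\
&D_{2m+1}^0&0&\partial_x\\
&E_6^0&0&\partial_y\\
&D_{2m}^r&xy^{m-r}z&x\partial_x+(y^r+z)\partial_z\\
&D_{2m+1}^r&xy^{m-r}z&(y^r+x)\partial_x+z\partial_z\\
&E_7^1&x^2yz&xy\partial_y+(y^2+xz)\partial_z\\
&E_7^2&y^3z&y\partial_y+(x+z)\partial_z\\
&E_7^3&xyz&y\partial_y+(y^2+z)\partial_z\\
&E_8^1&xy^3z&xy\partial_y+(y^2+xz)\partial_z\\
&E_8^2&xy^2z&x\partial_y+y^2\partial_z\\
&E_8^3&y^3z&y\partial_y+(y^2+z)\partial_z
\end{array}$$
In each row $D\notin\Der^+$. We have $Df=-yf$ for $E_6^1$ with $p=3$, and $Df=0$ in all other rows. By Lemma \ref{bad} these singularities have leaps, and by Lemma \ref{good} they have $\tau\ne n$. The assertions about surfaces now follow from Lemma \ref{completion}, Theorem \ref{main} and Proposition \ref{global}.
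\end{proof}

\begin{remark}
Hirokado \cite{Hir} computed derivations of rational double points that do not lift to the minimal resolution, and derivations of the kind in the table appear in his work. Since $\infty$-integrable derivations do lift, his computations give another route to the existence of leaps.
\end{remark}

\begin{remark}
For $A_n$ with $p\mid n+1$, the counterexample can be chosen rational, as in \cite{Miy1} for $n=p-1$. In the proof of Proposition \ref{global}, take for $Y$ a projective toric surface with a single singular point, of type $A_n$. The invariant vector fields give a map $\cO_Y^2\to\Theta$ whose cokernel is supported in dimension at most $1$. So $H^2(Y,\Theta)=0$, and $(*)$ holds.
\end{remark}

\section{Application III: Arbitrary singularities}

Let $Y=\Spec R$ be any affine algebraic scheme, $C$ a smooth projective curve of genus at least $2$, and $X=Y\times C$. In this last section we prove Theorem \ref{explicit}(3).

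\begin{lemma}\label{product}
For all $m\geq 1$ we have $\Theta_m=(\Der^m(R)\otimes\cO_C)\oplus(R\otimes\Theta_C)$.
\end{lemma}

\begin{proof}
This is clear for $m=1$, and the right side is generated by $m$-integrable derivations. Conversely, let $U\subset C$ be affine, and suppose that $D\in\Der_k(R)\otimes\cO(U)$ is $m$-integrable on $R\otimes\cO(U)$. Restrict a Hasse--Schmidt derivation extending $D$ to $R$, and evaluate it at a closed point $c\in U$. This shows that $D(c)\in\Der^m(R)$ for every $c$. Hence $D\in\Der^m(R)\otimes\cO(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(3)]
If $Y$ has no leaps, then neither has $X$, and $(H_1)$ holds. In general, Lemma \ref{product} gives $H^0(X,\Theta_m)=\Der^m(R)$. Let $r_1,\dots,r_s$ generate the algebra $R$, and let $(\eta_{ij})$ be a cocycle representing a nonzero class $\eta\in H^1(C,\Theta_C)$. Let $\cX$ be the deformation over $k[\varepsilon_1,\dots,\varepsilon_s]/(\varepsilon_1,\dots,\varepsilon_s)^2$ with cocycle $\id+\sum_l\varepsilon_lr_l\eta_{ij}$.

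If $D\in\Der_k(R)$ extends to a vector field on $\cX$, then each cocycle $[D,r_l\eta_{ij}]=D(r_l)\eta_{ij}$ is a coboundary. So $D(r_l)\otimes\eta=0$ in the direct summand $R\otimes H^1(C,\Theta_C)$ of $H^1(X,\Theta)$, and $D=0$. Therefore $I_m(\cX)=0$ for all $m\ge1$. If $(H_1)$ holds, then $(E_q)$ gives $\Der^{q-1}(R)=\Der^q(R)$ for all $q>1$. By (F2), $Y$ has no leaps.
\end{proof}

\begin{remark}
Neither condition in Theorem \ref{main} can be omitted. For $X=Y\times C$, Lemma \ref{product} shows that $H^1(X,\Theta_q)\to H^1(X,\Theta)$ is injective. So all $(K_q)$ hold, while some $(E_q)$ fails if $Y$ has a leap. For the varieties of Proposition \ref{global} we have $H^0(X,\Theta)=0$. So all $(E_q)$ hold, while some $(K_q)$ fails.
\end{remark}

\end{document}
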